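\documentclass[11pt]{amsart}
\usepackage{times,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\U}{U}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
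\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Endotrivial modules for compact Lie groups]{Endotrivial modules for compact Lie groups and finite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $G$ be a compact Lie group of positive dimension and $k$ a field of characteristic $p>0$. We determine the group of endotrivial modules over the chain algebra $C_*(G;k)$. If $G$ has $p$-rank at least two, it is the direct sum of $\Hom(\pi_0G,k^\times)$ and a free abelian group whose rank counts the components of a poset of elementary abelian subgroups. As an application, we compute the Picard group of the Tate construction $k^{t\cX}$ of every connected finite loop space $\cX$. It is cyclic, unless $p$ is odd and $\cX$ is $p$-equivalent to $\PU(p)$. \end{abstract}

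\maketitle

\section*{Introduction}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a compact Lie group. The purpose of this article is to determine the group of endotrivial modules of $G$ when $\dim G>0$. Each such module defines an integer valued function on a poset of elementary abelian $p$-subgroups. We show that this function determines the module up to a character, and we study the components of the poset.

The role of the group algebra is played by the dg algebra $C_*(G;k)$ of singular chains. Its dg modules are the same as local systems of chain complexes on $BG$. Those with finite dimensional total homology form a rigid tensor triangulated category $D^b(G)$ with unit $k$ and suspension $\Sigma$. Let $\Perf(G)$ be the thick subcategory generated by the free module. The \textit{stable category} $\stmod(G)$ is the idempotent completion of the Verdier quotient $D^b(G)/\Perf(G)$. Its tensor invertible objects are called \textit{endotrivial}, and their isomorphism classes form an abelian group $\cT(G)$. For finite $G$ these are the classical notions \cite{Ri89}. If $\pi_0G$ is a $p$-group, then the unit generates $\stmod(G)$, so that $\cT(G)$ is the Picard group of a commutative ring spectrum, the Tate construction $k^{tG}$ (cf.\ \cite{GM95,Ma15}).

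For finite $p$-groups, $\cT(G)$ was determined by Dade \cite{Da78}, Alperin \cite{Al01} and Carlson--Th\'evenaz \cite{CT00,CT04,CT05}. For arbitrary finite groups, the torsion-free rank was found in \cite{CMN06}, and Grodal \cite{Gro23} described the modules that are trivial on a Sylow subgroup. In positive dimension, Mathew \cite{Ma15} proved that the Picard group of $k^{tG}$ is cyclic if $G$ is a torus, and deduced Dade's theorem by Galois descent. We know of no earlier computation for a non-abelian group of positive dimension and $p$-rank at least two, nor of a proof that $\cT(G)$ is finitely generated in general.

To state our results, let $\rk_p(G)$ be the largest rank of an elementary abelian $p$-subgroup of $G$, and put
\[ \bA(G) := \{E \subseteq G \ ; \ E \text{ is an elementary abelian $p$-subgroup of rank} \ge 2\}.\]
A \textit{component} of $\bA(G)$ is a class of the equivalence relation generated by inclusion and conjugacy. The number $c(G)$ of components is finite, cf.\ \cite{Qu71}. In most cases there is only one.

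\begin{thmA} Suppose that $\rk_p(G)\ge2$ and that the maximal tori of $G$ have dimension $r\ge1$.
\begin{enumerate}
\item If $r\notin\{1,p-1,p\}$, then $c(G)=1$.
\item If $G$ is connected, then $c(G)=1$, unless $p$ is odd and $G\cong\PU(p)$. In that case $c(G)=2$.
\end{enumerate} \end{thmA}

\noindent
For odd $p$, part (2) is close to the known descriptions of non-toral subgroups in \cite{Bo61,Gri91,AGMV08}. We give a short direct proof.

Every $\lambda$ in the character group $X(G):=\Hom(\pi_0G,k^\times)$ defines a one-dimensional module $k_\lambda\in\cT(G)$. Given $M\in\cT(G)$ and $E\in\bA(G)$, Dade's theorem provides a unique integer $s_M(E)$ with $M|_E\cong\Sigma^{s_M(E)}k$. The function $s_M$ is constant on components, so we obtain a homomorphism $s:\cT(G)\to\ZZ^{c(G)}$.

\begin{thmB} Let $G$ be a compact Lie group of positive dimension. Then $X(G)$ embeds into $\cT(G)$, and the following statements hold:
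\begin{enumerate}
\item If $\rk_p(G)\ge2$, then $s$ has kernel $X(G)$ and finite cokernel. In particular,
\[ \cT(G)\cong X(G)\oplus\ZZ^{c(G)}.\]
\item If $\rk_p(G)=1$, then $\cT(G)/X(G)$ is cyclic of order $2$ or $4$, generated by $\Sigma k$.
\end{enumerate} \end{thmB}

\noindent
For finite groups, exotic torsion arises from quaternion and semidihedral Sylow subgroups, and from Sylow-trivial modules of dimension greater than one. Theorem B shows that no such extra generators occur in positive dimension. The key step is Proposition \ref{Fin4}, which embeds $\cT(G)$ into $\cT(F)$ for a single finite subgroup $F$ having a non-trivial normal $p$-subgroup.

The definitions above make sense for any loop space with finite dimensional mod $p$ homology. In the last section we combine Theorems A and B with the classification of $p$-compact groups.

\begin{thmC} Let $\cX$ be a connected finite loop space or a connected $p$-compact group, and assume that $\cX$ is not $\FF_p$-acyclic.
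\begin{enumerate}
\item If $p$ is odd and $B\cX^\wedge_p\simeq B\PU(p)^\wedge_p$, then syzygy functions give an isomorphism
\[ \Pic(k^{t\cX})\cong\{(a,b)\in\ZZ^2 \ ; \ a\equiv b \bmod 2p(p-1)\}.\]
\item In all other cases $\Pic(k^{t\cX})$ is generated by the suspension of the unit. It is infinite, unless $H^*(B\cX;\FF_p)$ is a polynomial ring on one generator $v$, in which case it has order $\deg v$.
\end{enumerate} \end{thmC}

\section{Connectedness of $\bA(G)$}\label{S:Con}
Subgroups of Lie groups are assumed to be closed, and ``elementary abelian'' always refers to the prime $p$. In Sections \ref{S:Con}--\ref{S:End}, $G$ is a compact Lie group of positive dimension with identity component $G^0$. We fix a maximal torus $T$ and put
\[ r:=\dim T, \qquad N:=N_G(T), \qquad W:=N/T, \qquad T[m]:=\{t\in T \ ; \ t^m=1\}.\]
Then $W$ is finite and $G=G^0N$. By a theorem of Borel and Serre \cite{BS53}, every elementary abelian subgroup of $G$ is conjugate to a subgroup of $N$. If $r\ge2$, then the members of $\bA(G)$ that lie in a torus all belong to the component of $T[p]$, which we call the \textit{toral component}.

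\begin{Lemma}\label{Con1} Suppose that $r\ge2$, and let $\cC$ be a component other than the toral one. Then there are $z\in T$ and $y\in N$ of order $p$ such that the following statements hold:
\begin{enumerate}
\item $\langle z,y\rangle\in\cC$.
\item The centralizer of $y$ in $T[p]$ is $\langle z\rangle$.
\end{enumerate}
Moreover, $r\in\{p-1,p\}$. \end{Lemma}

\begin{proof} Choose $E\in\cC$ inside $N$. The $p$-group $E$ fixes some $z\ne1$ in $T[p]$. Pick $y\in E\smallsetminus\langle z\rangle$. Both $E$ and the rank two group $\langle z,y\rangle$ lie in the elementary abelian group $E\langle z\rangle$, whence (1).

Let $C$ be the centralizer of $y$ in $T[p]$. If $C$ had rank at least two, then the inclusions
\[ \langle z,y\rangle\subseteq C\langle y\rangle\supseteq C\subseteq T[p]\]
would show that $\cC$ is toral. This proves (2).

Put $L:=\pi_1(T)$. By (2), $y$ acts on $L/pL\cong T[p]$ as a single Jordan block of size $r$. Since $y^p=1$, we have $r\le p$. Since $r\ge2$, the action on $L$ is not trivial. Hence the cyclotomic polynomial $\Phi_p$ divides its characteristic polynomial, and $r\ge p-1$. \end{proof}

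Suppose that $p$ is odd. Let $\omega:=e^{2\pi\sqrt{-1}/p}$ and let $(e_i)_{i\in\FF_p}$ be the standard basis of $\CC^p$. We denote by $x_0,y_0\in\PU(p)$ the images of the maps $e_i\mapsto\omega^ie_i$ and $e_i\mapsto e_{i+1}$, and put $\Gamma:=\langle x_0,y_0\rangle\cong(\ZZ/p)^2$. The following facts are classical, cf.\ \cite{Gri91}.

\begin{Lemma}\label{Con2} Let $p$ be odd and $G=\PU(p)$. Then $N_G(\Gamma)/\Gamma\cong\SL_2(p)$, and $\bA(G)$ has two components, namely the toral one and the conjugacy class of $\Gamma$. \end{Lemma}

\begin{proof} Commutators of lifts to $\U(p)$ define an alternating form with values in $\langle\omega\rangle$ on every elementary abelian subgroup $E$. The form vanishes if and only if the lifts are simultaneously diagonalizable, that is, if and only if $E$ lies in a torus.

On $\Gamma$ the form is non-degenerate. If $g\in G$ centralizes $\Gamma$, then taking commutators with a lift of $g$ defines a character of $\Gamma$. After multiplying $g$ by an element of $\Gamma$ we may assume this character to be trivial, and Schur's Lemma gives $g=1$. Thus $C_G(\Gamma)=\Gamma$.

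If the form on $E$ is not zero, then two elements of $E$ have lifts $x,y$ with $xy=\omega yx$ and $x^p=y^p=1$. As $y$ permutes the eigenspaces of $x$ cyclically, this pair is conjugate in $\U(p)$ to the standard one. Hence $E$ contains a conjugate of $\Gamma$, and so equals it. The same argument shows that $N_G(\Gamma)$ induces all automorphisms of $\Gamma$ that preserve the form. Finally, $\Gamma$ is maximal and of rank two, so its conjugates make up a component. \end{proof}

The next lemma will be needed in Section \ref{S:Loop}.

\begin{Lemma}\label{Con3} Let $G$ be connected and let $E\ne1$ be elementary abelian. Then $c(G\times E)=1$. \end{Lemma}

\begin{proof} Every member of $\bA(G\times E)$ lies in a group $A\times E$, with $A\subseteq G$ elementary abelian and $A\ne1$. Pick $x\ne1$ in $A$. Then $\langle x\rangle\times E$ has rank at least two and is conjugate to a subgroup of $T[p]\times E$. \end{proof}

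\noindent
\textbf{Proof of Theorem A.} Part (1) follows from Lemma \ref{Con1}. Let $G$ be connected. If $r=1$, then $\rk_p(G)\ge2$ forces $p=2$ and $G\cong\SO(3)$, whose four-groups are maximal and conjugate. We therefore assume that $r\ge2$ and that there is a component other than the toral one. Let $z,y$ be as in Lemma \ref{Con1}, so that $\langle z,y\rangle$ lies in no torus.

Suppose that $y$ centralizes a subtorus $S\ne1$ of $T$. Then $z\in S$ by Lemma \ref{Con1}(2). The group $C_G(S)$ is connected, so $y$ lies in one of its maximal tori. This torus contains the central subgroup $S$, and hence $\langle z,y\rangle$, a contradiction.

Consequently, the characteristic polynomial of $y$ on $L=\pi_1(T)$ is a power of $\Phi_p$. If $p=2$, then $y$ acts as $-1$ and centralizes $T[2]$, which is impossible. Hence $p$ is odd, and $r\le p$ shows that the polynomial is $\Phi_p$ itself. It follows that $L\otimes\QQ$ is a non-trivial irreducible $W$-module. Thus $G$ is semisimple with an irreducible root system of even rank $p-1$, and $p$ divides $|W|$.

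In types $B$, $C$, $D$ the order of $W$ divides $2^{p-1}(p-1)!$. Moreover, $5\nmid|W(F_4)|$ and $7\nmid|W(E_6)|$, while $E_8$ would require $p=9$. This leaves type $A_{p-1}$, and type $G_2$ for $p=3$. In a simply connected compact Lie group the centralizers of elements are connected \cite{Bo61}, so any two commuting elements lie in a torus. Hence $G$ is not simply connected, and $G\cong\PU(p)$. Now apply Lemma \ref{Con2}. \hfill$\square$

\section{Restriction to finite subgroups}\label{S:Fin}
For $M\in\stmod(G)$ we write $\hH^n(G;M):=\Hom_{\stmod(G)}(k,\Sigma^nM)$ and denote the dual of $M$ by $M^\vee$. Chains and cochains have coefficients in $k$.

\begin{Lemma}\label{Fin1} Let $H\subseteq G$ be a subgroup. Restriction and coinduction induce adjoint functors between $\stmod(G)$ and $\stmod(H)$, and there is a natural isomorphism
\[ \hH^*(H;M)\cong\hH^*(G;C^*(G/H)\otimes M) \qquad (M\in\stmod(G)).\] \end{Lemma}

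\begin{proof} The tensor product of the free module with $M\in D^b(G)$ is free on the underlying complex of $M$. Hence $\Perf(G)$ is a tensor ideal. It is closed under duals, because $M^\vee$ is a summand of $M^\vee\otimes M\otimes M^\vee$. Thus $\Perf(G)$ is also generated by $C^*(G)$, the module coinduced from the trivial group. By transitivity, coinduction maps $\Perf(H)$ into $\Perf(G)$. It maps $D^b(H)$ into $D^b(G)$, since $G/H$ is a finite complex. Restriction preserves perfect modules, since $G$ is a finite free $H$-CW complex. The adjunction and the projection formula therefore pass to the Verdier quotients and their idempotent completions. \end{proof}

Under this isomorphism, restriction and conjugation maps are induced by $G$-maps between orbits, and $G$-homotopic maps have the same effect. In particular, $N_G(Q)$ acts on $\hH^*(Q;M)$ through its group of components. This action is compatible with products, and with restriction to subgroups normalized by the acting element. If $Q$ and the acting element lie in a finite subgroup, it is the usual action on Tate cohomology.

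The next lemma is the evaluation of the Becker--Gottlieb transfer due to Brumfiel--Madsen \cite{BM76} and Feshbach \cite{Fe79}. We recall the argument in the form we need.

\begin{Lemma}\label{Fin2} There is a morphism $\tau:C^*(G/N)\to k$ in $D^b(G)$ whose restriction to $T$ is evaluation at the base point. Its composite with the unit $k\to C^*(G/N)$ is the identity. \end{Lemma}

\begin{proof} Let $Y:=G/N$, a closed manifold of dimension $e$, say. Fibrewise Poincar\'e duality gives an isomorphism
\[ \Hom_{D^b(G)}(C^*(Y),k)=H^0(BG;C_*(Y))\cong H^e_G(Y;k^{\rm or}),\]
compatible with restriction to $T$. Here $k^{\rm or}$ is the orientation system of the tangent bundle. Let $\tau$ correspond to the equivariant Euler class of that bundle.

Choose $\xi\in\Lie(T)$ generating a dense subgroup of $T$. It defines a $T$-invariant vector field on $Y$ whose zeros are the $T$-fixed points. If $gN$ is fixed, then $g^{-1}Tg\subseteq N^0=T$, so the base point is the only zero. It is non-degenerate, because $\xi$ acts invertibly on $\Lie(G)/\Lie(T)$. Hence the $T$-equivariant Euler class is, up to sign, Poincar\'e dual to the base point. We adjust the sign of $\tau$ accordingly. The composite $k\to C^*(Y)\to k$ is a scalar, which equals $1$ on restriction to $T$. \end{proof}

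We next approximate $N$ by finite subgroups, a device familiar from \cite{Fe87}. Put $m:=p|W|$. Since $m$ annihilates $H^2(W;T)$, the class of the extension $N$ comes from $H^2(W;T[m])$. Hence there is a finite subgroup $F_0\subseteq N$ with $F_0T=N$ and $F_0\cap T=T[m]$. We put
\[ F_n:=F_0\,T[mp^n] \qquad (n\ge0)\]
and choose Sylow $p$-subgroups $P_n\subseteq F_n$ with $P_n\subseteq P_{n+1}$. Then $|P_{n+1}:P_n|=p^r$, and $T[p]$ is a normal $p$-subgroup of each $F_n$. Let $A_n:=C^*(N/F_n)\in D^b(N)$, with unit $\eta_n:k\to A_n$.

\begin{Lemma}\label{Fin3} For $n\ge r$ there is a morphism $\sigma:A_n\to k$ in $D^b(N)$ such that $\sigma\eta_n=\id$ and $\eta_0\sigma$ is the natural map $A_n\to A_0$. \end{Lemma}

\begin{proof} The space $N/F_j=T/T[mp^j]$ is a torus of dimension $r$, and the projection $N/F_j\to N/F_{j+1}$ is isomorphic to its $p$-th power map. Consequently, $B_j:=\cone(\eta_j)$ has cohomology in degrees $1,\ldots,r$, and $B_{j+1}\to B_j$ is zero on cohomology.

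We use the standard $t$-structure of $D^b(N)$. If a morphism $M\to M'$ vanishes on cohomology and $M$ lives in degrees $\le i$, then it factors through the truncation of $M'$ in degrees $\le i-1$. Applying this $n\ge r$ times, we see that $B_n\to B_0$ is zero. Hence the composite $A_n\to A_0\to B_0$ is zero, and $A_n\to A_0$ factors as $\eta_0\sigma$. The scalar $\sigma\eta_n$ satisfies $\eta_0\sigma\eta_n=\eta_0$, so it equals $1$. \end{proof}

\begin{Proposition}\label{Fin4} Let $F:=F_n$ for some $n\ge r$, and let $M\in\stmod(G)$.
\begin{enumerate}
\item There is a linear map $t:\hH^*(F;M)\to\hH^*(G;M)$ such that $t(v|_F)=v$ and $t(u)|_{T[p]}=u|_{T[p]}$ for all $v\in\hH^*(G;M)$ and $u\in\hH^*(F;M)$.
\item If $M|_F=0$, or if $M|_E=0$ for all elementary abelian $E\subseteq G$, then $M=0$.
\item $\rk_p(F)=\rk_p(G)$.
\item The restriction map $\cT(G)\to\cT(F)$ is injective.
\end{enumerate} \end{Proposition}

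\begin{proof} (1) By Lemma \ref{Fin1}, the morphisms $\sigma$ and $\tau$ induce maps
\[ \hH^*(F;M)\stackrel{\sigma_*}{\lra}\hH^*(N;M)\stackrel{\tau_*}{\lra}\hH^*(G;M),\]
each of which is left inverse to restriction. Lemma \ref{Fin3} gives $\sigma_*(u)|_{F_0}=u|_{F_0}$. Evaluation at the base point is the counit of the adjunction in Lemma \ref{Fin1}, so Lemma \ref{Fin2} gives $\tau_*(u')|_T=u'|_T$ for $u'\in\hH^*(N;M)$. As $T[p]\subseteq F_0\cap T$, the map $t:=\tau_*\sigma_*$ has the required properties.

(2) If $M|_F=0$, then (1), applied to $M^\vee\otimes M$, shows that $M$ has no non-zero endomorphisms. The second case reduces to the first by Chouinard's theorem \cite{Ch76} for the finite group $F$. (See \cite{BG14} for a related detection theorem.)

(3) The construction in (1) also works for ordinary cohomology, so $H^*(BG;k)\to H^*(BF;k)$ is injective. By \cite{Qu71}, the $p$-rank of a compact Lie group is the rate of growth of its mod $p$ cohomology. Hence $\rk_p(G)\le\rk_p(F)$, and the other inequality is obvious.

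(4) Let $u:k\to M|_F$ be an isomorphism and put $v:=t(u)$. The space $\hH^0(F;M)$ is the line spanned by $u$, and $u|_{T[p]}\ne0$. Thus (1) yields $v|_F=u$. By (2), the cone of $v$ is zero, so $M\cong k$. \end{proof}

\section{Syzygy functions and characters}\label{S:Syz}
We say that $M$ is \textit{trivial on} a subgroup $H$ if $M|_H\cong k$. The following theorem collects what we use from the classification for finite $p$-groups.

\begin{Theorem}\label{Syz1} Let $P\ne1$ be a finite $p$-group and $M$ an endotrivial $kP$-module.
\begin{enumerate}
\item {\rm\cite{Da78}} If $P$ is abelian, then $M\cong\Sigma^jk$ in $\stmod(P)$ for some $j$. If $P$ is also non-cyclic, then $j$ is unique.
\item {\rm\cite{CT05}} Suppose that $P$ is not cyclic, generalized quaternion or semidihedral. If $M$ is trivial on all elementary abelian subgroups of rank two, then $M$ is trivial on $P$.
\item {\rm\cite[\S6]{CT00}} Let $P$ be generalized quaternion of order at least $16$. If $M$ is not stably isomorphic to any $\Sigma^jk$, then $\dim_kM\equiv\frac{1}{2}|P|\pm1 \bmod |P|$.
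\item {\rm\cite{CT04}} Let $p$ be odd and $P$ extraspecial of order $p^3$ and exponent $p$. If $M$ restricts to $\Sigma^ak$ and $\Sigma^bk$ on two maximal subgroups of $P$, then $a\equiv b \bmod 2p$.
\end{enumerate} \end{Theorem}

\begin{Definition} The \textit{syzygy function} of $M\in\cT(G)$ is the map $s_M:\bA(G)\to\ZZ$ given by $M|_E\cong\Sigma^{s_M(E)}k$. \end{Definition}

\noindent
By uniqueness, $s_M$ is constant on components and additive in $M$. For finite groups these functions underlie \cite{Al01,CT04}. The name is taken from \cite{CF22}, where their analogues for restricted Lie algebras are controlled by a connectedness theorem.

To realize syzygy functions we adapt Carlson's construction \cite{Ca06}. Let $V_G$ be the space of homogeneous prime ideals of $H^*(BG;\FF_p)$ other than the maximal one. For an elementary abelian subgroup $E$, let $V_{G,E}$ be the image of $V_E\to V_G$. By Quillen's stratification theorem \cite{Qu71}, these are finitely many closed sets that cover $V_G$, and
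\[ (\ast)\qquad V_{G,E}\cap V_{G,E'}=\bigcup_A V_{G,A},\]
where $A$ runs through the groups that are conjugate to subgroups of both $E$ and $E'$. If $Z$ has order $p$, then $V_{G,Z}$ is a single point.

We also use two results of Balmer. First, there is a continuous map $\rho$ from the spectrum $\Spc(\stmod(G))$ to the homogeneous spectrum of $H^*(BG;\FF_p)$. It is natural in $G$ and satisfies $\supp(\cone\zeta)=\rho^{-1}(V(\zeta))$ for homogeneous $\zeta$, see \cite[\S5]{Ba10}. Second, in a rigid idempotent complete tensor triangulated category, every decomposition of the support of an object into two disjoint closed sets comes from a direct sum decomposition, and only the zero object has empty support, see \cite[\S2]{Ba07}.

\begin{Proposition}\label{Syz2} Let $\cC$ be a component of $\bA(G)$. Suppose that $\zeta\in H^d(BG;\FF_p)$, $d>0$, restricts to a non-nilpotent class on every subgroup of order $p$ of every member of $\cC$. Then there is $M\in\cT(G)$ such that $s_M$ equals $d$ on $\cC$ and $0$ elsewhere. Such a class $\zeta$ exists for some $d>0$. \end{Proposition}

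\begin{proof} The last assertion is homogeneous prime avoidance, applied to the finitely many points $V_{G,Z}$.

Choose homogeneous generators of the maximal ideal of $H^*(BG;\FF_p)$. The tensor product of their cones restricts to a module with empty support variety on each elementary abelian subgroup. It is therefore zero by Proposition \ref{Fin4}(2). Hence $\rho$ takes values in $V_G$, and the same holds for every elementary abelian subgroup in place of $G$.

Let $U$ be the union of the $V_{G,E}$ with $E\in\cC$. Let $U'$ be the union of the $V_{G,E}$ for all other elementary abelian $E\ne1$, including those of order $p$. Then $V_G=U\cup U'$. By $(\ast)$, the set $U\cap U'$ consists of points $V_{G,Z}$ with $Z$ of order $p$ in a member of $\cC$. Thus $V(\zeta)\cap U\cap U'=\emptyset$, and the cone of $\zeta:k\to\Sigma^dk$ splits as $L\oplus L'$, where
\[ \supp(L)=\rho^{-1}(V(\zeta)\cap U), \qquad \supp(L')=\rho^{-1}(V(\zeta)\cap U').\]
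By naturality of $\rho$, we have $L'|_E=0$ for $E\in\cC$, and $L|_E=0$ for all other $E$.

Let $M$ be the fibre of the composite $\Sigma^dk\to L\oplus L'\to L'$. Then $M|_E\cong\Sigma^dk$ for $E\in\cC$, while $M|_E\cong k$ for all other $E$. The coevaluation $k\to M\otimes M^\vee$ is thus an isomorphism on every elementary abelian subgroup. By Proposition \ref{Fin4}(2), $M$ is endotrivial. \end{proof}

We turn to the kernel of $s$. Let $Q\ne1$ be a finite $p$-subgroup on which $M$ is trivial. Then $\hH^0(Q;M)$ is a line, and restriction to any non-trivial subgroup of $Q$ is bijective on it. As in Grodal's work \cite{Gro23} on finite groups, we consider the action of $N_G(Q)$ on this line. The observations after Lemma \ref{Fin1} give the following principle:

\smallskip
$(\dagger)$ \textit{If $g\in N_G(Q)$ lies in a connected subgroup of $G$ that centralizes some subgroup $Z\ne1$ of $Q$, then $g$ acts trivially on $\hH^0(Q;M)$.}

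\smallskip
\noindent
Indeed, $g$ acts trivially on $\hH^0(Z;M)$, and restriction to $Z$ commutes with $g$.

If $M$ is trivial on $T[p]$, we let $\chi_M:N\to k^\times$ be the character by which $N$ acts on $\hH^0(T[p];M)$. It factors through $W$, is multiplicative in $M$, and satisfies $\chi_{k_\lambda}=\lambda|_N$. Since $G=G^0N$, it follows that $X(G)\to\cT(G)$ is injective.

\begin{Lemma}\label{Syz3} Let $M\in\cT(G)$ be trivial on $T[p]$. Then $\chi_M$ is trivial on $N\cap G^0$ in each of the following cases:
\begin{enumerate}
\item $r\ge2$.
\item $p=2$ or $G^0=T$.
\item $\rk_p(G)\ge2$ and $s_M=0$.
\end{enumerate} \end{Lemma}

\begin{proof} The group $N\cap G^0$ is generated by $T$ and representatives $n_\alpha$ of the reflections in the roots $\alpha$.

(1) The element $n_\alpha$ lies in the connected group $C_{G^0}(S)$, where $S:=(\ker\alpha)^0$. As $r\ge2$, we have $S[p]\ne1$, and $(\dagger)$ applies.

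(2) If $G^0=T$, there are no roots. In general $n_\alpha^2\in T$, so $\chi_M(n_\alpha)=\pm1$, which suffices for $p=2$.

(3) By (1) and (2), we may assume that $p$ is odd and that $G^0$ is $\SU(2)$ or $\SO(3)$. These groups have $p$-rank one, so $p$ divides $|\pi_0G|$. They have no outer automorphisms, so the finite group $C_G(G^0)$ maps onto $\pi_0G$ and contains an element $y$ of order $p$. Then $Q:=T[p]\times\langle y\rangle$ belongs to $\bA(G)$ and is normalized by $n_\alpha$, and $M$ is trivial on $Q$. Applying $(\dagger)$ to $G^0$ and $Z=\langle y\rangle$, we see that $n_\alpha$ acts trivially on $\hH^0(Q;M)$, and hence on $\hH^0(T[p];M)$. \end{proof}

\begin{Lemma}\label{Syz4} Let $M\in\cT(G)$ be trivial on $P_n$ for some $n\ge r$. If $\chi_M$ is trivial on $N\cap G^0$, then $M\cong k_\lambda$ for some $\lambda\in X(G)$. \end{Lemma}

\begin{proof} Write $F:=F_n$ and $P:=P_n$. We first recall a standard argument, cf.\ \cite{MT07}. Let $M'$ be a $kF$-module without projective summands that represents $M|_F$. Then $M'|_P\cong k\oplus({\rm free})$, so $M'$ is indecomposable. It is a summand of the module induced from $M'|_P$, and hence of $k[F/P]$. The normal $p$-subgroup $T[p]$ therefore acts trivially on $M'$. Consequently, $M'|_P$ has no free summand, and $M'$ is one-dimensional.

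The group $F$ acts on $M'=\hH^0(T[p];M')$ by $\chi_M|_F$. Since $N/(N\cap G^0)\cong\pi_0G$, we have $\chi_M=\lambda|_N$ for some $\lambda\in X(G)$. Thus $M|_F\cong k_\lambda|_F$, and Proposition \ref{Fin4}(4) gives $M\cong k_\lambda$. \end{proof}

\section{Endotrivial modules for compact Lie groups}\label{S:End}

\noindent
\textbf{Proof of Theorem B.} We saw before Lemma \ref{Syz3} that $X(G)$ embeds into $\cT(G)$.

(1) Characters are trivial on $p$-subgroups, so $X(G)\subseteq\ker s$. Conversely, let $s_M=0$. No proper subgroup of a semidihedral group is semidihedral, so we can choose $n\in\{r,r+1\}$ such that $P_n$ is not semidihedral. By Proposition \ref{Fin4}(3), $P_n$ has $p$-rank at least two, and so is neither cyclic nor generalized quaternion. Theorem \ref{Syz1}(2) shows that $M$ is trivial on $P_n$, and in particular on $T[p]$. Lemmas \ref{Syz3}(3) and \ref{Syz4} now yield $M\in X(G)$.

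By Proposition \ref{Syz2}, the image of $s$ contains a positive multiple of each standard basis vector of $\ZZ^{c(G)}$. It is therefore free of rank $c(G)$, and the extension splits.

(2) Here $r=1$, and every $P_n$ is cyclic or generalized quaternion. Fix $n\ge1$ with $|P_n|\ge16$, and let $M\in\cT(G)$.

We claim that $M|_{P_n}\cong\Sigma^jk$ for some $j$. If $P_n$ is cyclic, this is Theorem \ref{Syz1}(1). Otherwise $p=2$. Let $\delta$ be the dimension of a $kP_{n+1}$-module representing $M|_{P_{n+1}}$. As this module is endotrivial, $\delta^2\equiv1$ modulo $|P_{n+1}|=2|P_n|$. Hence $\delta\equiv\pm1$ modulo $|P_n|$, and the claim follows from Theorem \ref{Syz1}(3).

After a shift, we may thus assume that $M$ is trivial on $P_n$. If $p=2$ or $G^0=T$, then Lemmas \ref{Syz3}(2) and \ref{Syz4} give $M\in X(G)$. Otherwise $P_n$ is cyclic, so that $\Sigma^2k$ is trivial on $P_n$, and $N\cap G^0$ is generated by $T$ and one element $n_\alpha$. This element inverts $T[p]$, so it acts by $-1$ on $\hH^0(T[p];\Sigma^2k)=H^2(T[p];k)$. As $\chi_M(n_\alpha)=\pm1$, Lemma \ref{Syz4} applies to $M$ or to $\Sigma^2M$.

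It follows that $\Sigma k$ generates $\cT(G)/X(G)$. The module $\Sigma^4k$ is trivial on $P_n$, and its character is trivial on $N\cap G^0$ by the preceding paragraph. Hence $\Sigma^4k\in X(G)$. On the other hand, $\Sigma k$ is not trivial on $P_n$, so $\Sigma k\notin X(G)$. \hfill$\square$

\begin{Corollary}\label{End1} Suppose that $\rk_p(G)\ge2$ and $c(G)=1$. Then every endotrivial module is isomorphic to $\Sigma^nk_\lambda$ for unique $n\in\ZZ$ and $\lambda\in X(G)$. This applies whenever $r\notin\{1,p-1,p\}$, and to all connected groups of $p$-rank at least two other than $\PU(p)$ for odd $p$. \end{Corollary}

\begin{proof} Since $s_{\Sigma k}=1$, this follows from Theorems B(1) and A. \end{proof}

For the exceptional connected group we determine the image of $s$ exactly.

\begin{Proposition}\label{End2} Let $p$ be odd and $G=\PU(p)$. Then $M\mapsto(s_M(T[p]),s_M(\Gamma))$ is an isomorphism from $\cT(G)$ onto $\{(a,b)\in\ZZ^2 \ ; \ a\equiv b \bmod 2p(p-1)\}$. \end{Proposition}

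\begin{proof} We take $T$ to be the diagonal torus. The map is injective by Theorem B and Lemma \ref{Con2}, and it sends $\Sigma k$ to $(1,1)$. It remains to show that $(0,b)$ lies in the image if and only if $2p(p-1)$ divides $b$.

Let $\zeta\in H^{2p(p-1)}(BG;\FF_p)$ be the Chern class $c_{p(p-1)}$ of the conjugation representation on $M_p(\CC)$. This representation restricts to the regular representation of $\Gamma$. On a subgroup of $\Gamma$ of order $p$, its total Chern class is therefore $(1-t^{p-1})^p=1-t^{p(p-1)}$, where $t$ is a generator of degree two. By Proposition \ref{Syz2}, the pair $(0,2p(p-1))$ is realized.

Conversely, let $M$ correspond to $(0,b)$. Let $z_0\in T[p]$ be the image of $e_i\mapsto\omega^{i(i-1)/2}e_i$. Then $y_0z_0y_0^{-1}=z_0x_0^{-1}$, so $\langle x_0,y_0,z_0\rangle$ is extraspecial of order $p^3$ and exponent $p$. Two of its maximal subgroups are $\Gamma$ and $\langle x_0,z_0\rangle\subseteq T[p]$. Theorem \ref{Syz1}(4) shows that $2p$ divides $b$.

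Let $\gamma$ generate $\FF_p^\times$, and let $g\in N$ be the image of $e_i\mapsto e_{\gamma i}$. Then $gx_0g^{-1}=x_0^{\gamma^{-1}}$ and $gy_0g^{-1}=y_0^\gamma$, so $g$ normalizes both $\Gamma$ and $Z:=\langle x_0\rangle$. As $r=p-1\ge2$, Lemma \ref{Syz3}(1) shows that $g$ acts trivially on $\hH^0(T[p];M)$, and hence on $\hH^0(Z;M)$.

The module $M':=\Sigma^{-b}M$ is trivial on $\Gamma$. By Lemma \ref{Con2}, the group $N_G(\Gamma)$ is generated by $p$-elements, so it acts trivially on the line $\hH^0(\Gamma;M')$. Hence $g$ also acts trivially on $\hH^0(Z;M')$. Multiplication is a $g$-equivariant isomorphism
\[ \hH^b(Z;k)\otimes\hH^0(Z;M')\lra\hH^0(Z;M).\]
Thus $g$ acts trivially on $\hH^b(Z;k)=k\,t^{b/2}$. But it acts on this line by $\gamma^{\pm b/2}$, so $p-1$ divides $b/2$. As $p$ also divides $b/2$, the assertion follows. \end{proof}

\section{Finite loop spaces}\label{S:Loop}
Let $B$ be a connected space such that $H_*(\Omega B;k)$ is finite dimensional. Local systems on $B$ give rise to $D^b(\Omega B)$, $\Perf(\Omega B)$, $\stmod(\Omega B)$ and $\cT(\Omega B)$ exactly as before. A map $B\to B'$ inducing an isomorphism on the homology of the loop spaces induces tensor equivalences of these categories. In particular, they do not change under $p$-completion if $B$ is simply connected.

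Suppose that $\pi_1B$ is a $p$-group. Then $k$ is the only simple object in the heart of $D^b(\Omega B)$, so it generates $D^b(\Omega B)$ as a thick subcategory. Hence $\stmod(\Omega B)$ is the category of perfect modules over the endomorphism ring spectrum $k^{t\Omega B}$ of its unit, and $\cT(\Omega B)=\Pic(k^{t\Omega B})$. Moreover, every $M\in D^b(\Omega B)$ has a minimal semifree resolution over $C_*(\Omega B)$, whose generators correspond to a basis of $H_*(B;M)$. Thus $M$ is perfect if and only if $H_*(B;M)$ is finite dimensional.

By the classification of $p$-compact groups, \cite[Thm.~1.2]{AGMV08} for odd $p$ and \cite[Thm.~1.1]{AG09} for $p=2$, every connected $p$-compact group has classifying space $BG^\wedge_p\times BY$. Here $G$ is a connected compact Lie group, possibly trivial, and $Y$ is a product of exotic $p$-compact groups. We need the following property:

\smallskip
$(\ddagger)$ \textit{The ring $H^*(BY;\FF_p)$ is polynomial, and there are an elementary abelian group $E$ and a map $BE\to BY$ making $H^*(BE;\FF_p)$ a finitely generated free $H^*(BY;\FF_p)$-module.}

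\smallskip
\noindent
For $p=2$, the group $Y$ is a power of $\mathrm{DI}(4)$, and $(\ddagger)$ holds by \cite{DW93}. For odd $p$, the $p$-adic cohomology of $Y$ is torsion-free \cite[Thm.~1.2]{AGMV08}, so $H^*(BY;\FF_p)$ is polynomial by Borel's theorem. Let $E$ be the $p$-torsion subgroup of a maximal torus of $Y$. Then $H^*(BE;\FF_p)$ is a finite $H^*(BY;\FF_p)$-module of the same Krull dimension \cite[\S9]{DW94}. Being Cohen--Macaulay, it is free.

\begin{Lemma}\label{Loop1} Let $B$ be simply connected, with $H_*(\Omega B;k)$ finite dimensional and $H^*(B;k)=k[v]$ for some $v$ of even degree. Then $\cT(\Omega B)$ is cyclic of order $\deg v$, generated by $\Sigma k$. \end{Lemma}

\begin{proof} Let $K:=\cone(v)$. Then $H^*(B;K)$ is one-dimensional, and so is its dual $H_*(B;K^\vee)$. Hence $K^\vee$ is a shift of the free module. As $K^\vee$ is also a shift of $K$, the ideal $\Perf(\Omega B)$ is generated by $K$. By \cite[\S3]{Ba10}, the graded endomorphism ring of $k$ in the quotient is $k[v,v^{-1}]$. This is a graded field, so every object of $\stmod(\Omega B)$ is a finite sum of shifts of $k$. The invertible objects are the $\Sigma^jk$, and $\Sigma^jk\cong k$ exactly when $\deg v$ divides $j$. \end{proof}

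\begin{Lemma}\label{Loop2} Let $B:=BG\times BY$ be as above, with $Y\ne1$. If $H^*(B;k)$ has Krull dimension at least two, then $\cT(\Omega B)$ is infinite cyclic, generated by $\Sigma k$. \end{Lemma}

\begin{proof} Take $E$ as in $(\ddagger)$, put $G':=G\times E$, and let $f:BG'\to B$ be the resulting map. Choose a homogeneous basis $1=b_0,b_1,\ldots,b_l$ of $H^*(BE;k)$ over $H^*(BY;k)$, so that $d_i:=\deg b_i>0$ for $i>0$. By the Eilenberg--Moore spectral sequence, the $b_i$ restrict to a basis of the cohomology of the homotopy fibre of $f$. They therefore define an isomorphism
\[ \bigoplus_{i=0}^l\Sigma^{-d_i}k\cong f_*k\]
in $D^b(\Omega B)$. Since $k$ generates $D^b(G')$, the functor $f_*$ maps $D^b(G')$ into $D^b(\Omega B)$. It preserves perfect modules, by the argument of Lemma \ref{Fin1}. So does $f^*$, because the homology of $BG'$ with coefficients in $f^*C_*(\Omega B)$ is the homology of the fibre, which is finite dimensional. As in Lemma \ref{Fin1}, we obtain for $M\in\stmod(\Omega B)$ an isomorphism
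\[ (\ast\ast)\qquad \bigoplus_{i=0}^l\hH^{-d_i}(\Omega B;M)\lra\hH^0(G';f^*M) \ \ ; \ \ (m_i)\mapsto\sum_{i=0}^l b_i\,f^*(m_i).\]
Applying this to $M^\vee\otimes M$, we see that $f^*M=0$ implies $M=0$.

The $p$-rank of $G'$ is the Krull dimension of $H^*(B;k)$, hence at least two. If $G\ne1$, then Lemma \ref{Con3} and Corollary \ref{End1} show that $\cT(G')$ is infinite cyclic, generated by $\Sigma k$. If $G=1$, this is Theorem \ref{Syz1}(1). It thus suffices to prove that $M\cong k$ whenever there is an isomorphism $u:k\to f^*M$.

Let $F\subseteq G'$ be a finite subgroup as in Proposition \ref{Fin4}, or $F:=E$ if $G=1$. Then $\rk_p(F)\ge2$. Using $(\ast\ast)$, write $u=\sum_ib_if^*(m_i)$. The restriction of each summand to $F$ lies in the line spanned by $u|_F$. If it were non-zero for some $i>0$, then $b_i|_F$ would be a unit of positive degree in $\hH^*(F;k)$. This is impossible, since $F$ contains an elementary abelian subgroup of rank two. Hence $f^*(m_0)|_F=u|_F$ is an isomorphism. The cone of $m_0:k\to M$ therefore vanishes on $F$, hence on $G'$ by Proposition \ref{Fin4}(2), and hence in $\stmod(\Omega B)$. \end{proof}

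\noindent
\textbf{Proof of Theorem C.} The $p$-completion of a connected finite loop space is a connected $p$-compact group. We may therefore replace $B\cX$ by $B=BG\times BY$, where $G$ and $Y$ are not both trivial. Part (1) is Proposition \ref{End2}. Assume that we are not in that case.

Suppose that $H^*(B;\FF_p)$ has Krull dimension one. Then either $G=1$, or $Y=1$ and $G$ is a connected group of $p$-rank one, that is, $\U(1)$, $\SU(2)$ or, for odd $p$, $\SO(3)$. In each case $H^*(B;\FF_p)$ is a polynomial ring on one generator of even degree, and Lemma \ref{Loop1} applies.

Suppose that the Krull dimension is at least two. If $Y=1$, the assertion follows from Corollary \ref{End1}, since $X(G)$ is trivial. If $Y\ne1$, it is Lemma \ref{Loop2}. \hfill$\square$

\begin{Remarks} (1) For odd $p$, none of the three ranks in Theorem A(1) can be omitted. The rank $p-1$ occurs for $\PU(p)$. The wreath product $\U(1)\wr\ZZ/p$ has rank $p$ and contains a maximal elementary abelian subgroup of rank two outside its identity component. The central product of $\U(1)$ with the extraspecial group of order $p^3$ and exponent $p$ has rank one and $c(G)=p+1$.

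(2) If $G$ is disconnected and $c(G)>1$, then Theorem B determines the group $\cT(G)$ and classifies its elements up to characters by their syzygy functions. It does not specify which subgroup of finite index in $\ZZ^{c(G)}$ these functions form. Disconnected loop spaces that are not Lie groups are not treated here. \end{Remarks}

\end{document}
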